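\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{teo}{Theorem}
\renewcommand{\theteo}{\Alph{teo}}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\title[The Birkhoff invariant and widths of circles]
{The Birkhoff invariant and widths of embedded circles via Mayer--Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ambrozio, Miranda and Montezuma that
the Birkhoff invariant of a Riemannian two-sphere is at least twice the
min-max width of each circle embedded in it. The proof consists of two
applications of the Mayer--Vietoris sequence, one on a square and one on the
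sphere. It works directly with continuous maps, and uses no smoothing, general
position or Morse functions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that two points start together on a circle $\gamma$, smoothly embedded
in a Riemannian manifold $(M,g)$, and move along it until the arc between them
has become the whole circle. Such a motion $\{p_t,q_t\}_{t\in[0,1]}$ is called
a sweepout of $\gamma$ (see Definition \ref{def-sweepout}). Ambrozio,
Montezuma and Santos \cite{AMS} measured how far apart in $M$ the two points
are forced to get by the \emph{min-max width}
\[
  \mathcal{S}_g(\gamma)=\inf_{\{p_t,q_t\}}\ \max_{t\in[0,1]} d_g(p_t,q_t),
\]
where the infimum runs over all sweepouts of $\gamma$. For a convex plane
curve, they showed that this is the width in the usual sense.

A much older min-max quantity comes from Birkhoff's construction of a closed
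geodesic on a Riemannian sphere $(\mathbb{S}^2,g)$ \cite{Bir}. Write $z$ for
the height function on the unit sphere $\mathbb{S}^2_0\subset\mathbb{R}^3$,
and $\overline{c}_t$ for the parallel $\{z=t\}$. Consider the continuous maps
$F:\mathbb{S}^2_0\to\mathbb{S}^2$ of degree one for which the closed curves
$\Sigma_t=F\circ\overline{c}_t$ are piecewise smooth. We call the family
$\{\Sigma_t\}_{t\in[-1,1]}$ a Birkhoff sweepout. With $L_g$ denoting length,
the \emph{Birkhoff invariant} is
\[
  w_B(\mathbb{S}^2,g)=\inf_{F}\ \sup_{t\in[-1,1]}L_g(\Sigma_t).
\]

The purpose of this note is to give a simpler proof of the main theorem of
\cite{AMM}, which compares the two quantities.

\begin{teo}[Ambrozio--Miranda--Montezuma]\label{thm-main}
If $g$ is any Riemannian metric on $\mathbb{S}^2$ and
$\gamma\subset\mathbb{S}^2$ is any embedded circle, then
\[
  w_B(\mathbb{S}^2,g)\geq 2\cdot\mathcal{S}_g(\gamma).
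\]
\end{teo}

A great circle in a round sphere shows that the factor $2$ cannot be improved.

The only earlier proof known to us is the original one, which has two parts.
One part (Theorem 3.1 in \cite{AMM}) starts from a Morse function on a circle
with distinct critical values. It studies the pairs of points at equal height
as a one-dimensional submanifold of a M\"obius band, and shows that one
component is a sweepout. The other part (Theorem 4.1 in \cite{AMM}) builds an
auxiliary embedded loop in the cylinder $\gamma\times[-1,1]$, through a
separation argument in $\mathbb{S}^2\times\mathbb{R}$ and the smoothing of a
signed distance function. The height along that loop is then perturbed to a
Morse function, and the errors are tracked in the Hausdorff distance.

We keep from \cite{AMM} the plan of finding an auxiliary loop and comparing
heights along it. Two observations make the constructions above unnecessary.
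First, the two moving points need not stay at equal heights. They only need to
stay at distance less than a given number. This is an open condition, and the
required motion exists because a square has no first homology (Lemma
\ref{lem-square}). Second, the auxiliary loop need not be embedded, and it may
wind around $\gamma$ any non-zero number of times. Such a loop is found in the
domain of $F$, directly from the fact that $\deg F\neq0$ (Lemma
\ref{lem-loop}).

Both lemmas rest on classical ideas. Lemma \ref{lem-square} is a soft version
of the mountain climbing theorem of Homma \cite{Hom} and Whittaker \cite{Whi},
whose relevance is pointed out in Remark 3.2 of \cite{AMM}. (See also
\cite{Kel}, and \cite{SMV} for a recent topological treatment.) It is standard
to regard mountain climbing as a question of connectedness in a square, and
the connectedness principle that we use is known in plane topology as
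Alexander's lemma \cite{New}. The estimate is also close in spirit to the fact
that real functions with small fibers bound Lelek's span of a continuum
\cite{Lel}. Lemma \ref{lem-loop} is the homological form of a familiar fact:
if $F$ is smooth, transverse to $\gamma$ and of non-zero degree, then some
component of $F^{-1}(\gamma)$ maps to $\gamma$ with non-zero degree. None of
these results is assumed below. We only use basic singular homology, tubular
neighborhoods, and the fact that $\gamma$ divides $\mathbb{S}^2$ into two
discs.

Section \ref{sec-prelim} fixes the definitions and states the Mayer--Vietoris
sequence. Section \ref{sec-square} contains the argument on the square.
Section \ref{sec-sphere} contains the argument on the sphere, followed by the
proof of Theorem \ref{thm-main}.

\section{Definitions and preliminaries}\label{sec-prelim}

We write $\mathbb{S}^1=\mathbb{R}/\mathbb{Z}$, and we parametrize and orient
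an embedded circle by a map $\gamma:\mathbb{R}\to M$ of constant speed and
least period one. The following is Definition 2.1 in \cite{AMM}.

\begin{definition}\label{def-sweepout}
A \emph{sweepout} of $\gamma$ consists of the initial and final points
$\{p_t,q_t\}$ of oriented closed arcs $C_t\subset\gamma$, $t\in[0,1]$, such
that $C_0$ is a single point, $C_1$ goes exactly once around $\gamma$, and the
constant speed parametrization $C_t:[0,1]\to\gamma$ depends continuously on
$t$ in the uniform topology.
\end{definition}

In particular, $\{\gamma(a_t),\gamma(b_t)\}$ is a sweepout whenever $a_t$ and
$b_t$ are continuous real functions of $t\in[0,1]$ with
\begin{equation}\label{eq-sweepout}
  0\leq b_t-a_t\leq 1,\qquad b_0-a_0=0,\qquad b_1-a_1=1.
\end{equation}
The arcs are $C_t(s)=\gamma((1-s)a_t+sb_t)$.

Homology is singular homology with integer coefficients. If a space $X$ is the
union of open sets $U$ and $V$, then for $k\geq 1$ the Mayer--Vietoris
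sequence
\begin{multline}\label{eq-MV}
  H_k(U)\oplus H_k(V)\longrightarrow H_k(X)
  \xrightarrow{\ \partial\ } H_{k-1}(U\cap V)\\
  \longrightarrow H_{k-1}(U)\oplus H_{k-1}(V)
\end{multline}
is exact, where the unlabeled maps are induced, up to sign, by inclusions. It
is natural: if $F:Y\to X$ is continuous and $Y$ is covered by $F^{-1}(U)$ and
$F^{-1}(V)$, then $F_*\partial=\partial F_*$. Recall also that two points have
the same class in $H_0$ exactly when a path joins them, and that every class
in $H_1$ is a finite sum of classes of loops. (See Chapter 2 of \cite{Hat}.)

\section{Sweepouts by pairs of points induced by continuous functions}
\label{sec-square}

The first lemma bounds the width of $\gamma$ by means of an arbitrary
continuous function on a loop that winds around $\gamma$.

\begin{lem}\label{lem-square}
Let $\gamma$ be an embedded circle in $(M,g)$ and let $r>0$. Let
$\beta:\mathbb{S}^1\to\gamma$ and $h:\mathbb{S}^1\to\mathbb{R}$ be continuous
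maps such that $\deg\beta\neq0$ and
\[
  d_g(\beta(x),\beta(y))<r\quad\text{whenever}\quad h(x)=h(y).
\]
Then $\mathcal{S}_g(\gamma)<r$.
\end{lem}

\begin{proof}
After rotating $\mathbb{S}^1$, we may regard $\beta$ and $h$ as maps on
$[0,1]$ with $h(0)=h(1)=\min h$. In the square $Q=[0,1]^2$, consider the
relatively open sets
\begin{gather*}
  W=\{(x,y)\in Q: d_g(\beta(x),\beta(y))<r\},\\
  U=W\cup\{h(x)<h(y)\},\qquad V=W\cup\{h(x)>h(y)\}.
\end{gather*}
Then $U\cap V=W$. By hypothesis, $U$ contains $\{h(x)\leq h(y)\}$ and $V$
contains $\{h(x)\geq h(y)\}$, so $U\cup V=Q$.

The corners $(0,0)$ and $(0,1)$ are joined in $U$ by the side $x=0$. They are
joined in $V$ by the diagonal $x=y$ followed by the side $y=1$. Since
$H_1(Q)=0$, the map $H_0(W)\to H_0(U)\oplus H_0(V)$ in \eqref{eq-MV} is
injective. Hence there is a path $(x_t,y_t)$, $t\in[0,1]$, from $(0,0)$ to
$(0,1)$ in $W$.

Write $\beta=\gamma\circ\theta$ with $\theta:[0,1]\to\mathbb{R}$ continuous.
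The quantity $|\theta(y_t)-\theta(x_t)|$ starts at $0$ and ends at
$|\deg\beta|\geq1$. Stop the path the first time this quantity equals $1$, and
rescale time to $[0,1]$. Then
\[
  a_t=\min\{\theta(x_t),\theta(y_t)\}\quad\text{and}\quad
  b_t=\max\{\theta(x_t),\theta(y_t)\}
\]
satisfy \eqref{eq-sweepout}, so $\{\beta(x_t),\beta(y_t)\}$ is a sweepout of
$\gamma$. Its two points are always at distance less than $r$, because the
path lies in $W$.
\end{proof}

\begin{rmk}
Taking $\beta=\gamma$ and $h=f\circ\gamma$, we get
$\mathcal{S}_g(\gamma)\leq\sup_t\diam(\gamma\cap f^{-1}(t))$ for every
continuous $f:M\to\mathbb{R}$. This contains Theorem 5.2 in \cite{AMM}. If
$\gamma$ lies in a planar strip and $f$ is the coordinate along the strip, it
shows that the min-max width is at most the classical width, which is the
first inequality of Theorem C in \cite{AMM}.
\end{rmk}

\section{Loops induced by Birkhoff sweepouts}\label{sec-sphere}

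The second lemma supplies the loop to which Lemma \ref{lem-square} will be
applied.

\begin{lem}\label{lem-loop}
Let $\gamma$ be an embedded circle in $(\mathbb{S}^2,g)$, let
$F:\mathbb{S}^2_0\to\mathbb{S}^2$ be a continuous map of non-zero degree, and
let $\varepsilon>0$. Then there are continuous loops
$\alpha:\mathbb{S}^1\to\mathbb{S}^2_0$ and $\beta:\mathbb{S}^1\to\gamma$ such
that $\deg\beta\neq0$ and
\[
  d_g(F(\alpha(x)),\beta(x))<\varepsilon
  \quad\text{for all }x\in\mathbb{S}^1.
\]
\end{lem}

\begin{proof}
Let $A$ be an open tubular neighborhood of $\gamma$ of radius less than
$\varepsilon$. The projection $\pi:A\to\gamma$ is a homotopy equivalence that
moves points by less than $\varepsilon$. Adding $A$ to each of the two
components of $\mathbb{S}^2\setminus\gamma$, we cover $\mathbb{S}^2$ by two
open discs whose intersection is $A$. Discs have trivial $H_2$, so
$\partial:H_2(\mathbb{S}^2)\to H_1(A)$ is injective by \eqref{eq-MV}.

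Cover $\mathbb{S}^2_0$ by the preimages of these discs. By naturality, the
class $c=\partial[\mathbb{S}^2_0]\in H_1(F^{-1}(A))$ satisfies
\[
  F_*c=\partial\big(\deg F\cdot[\mathbb{S}^2]\big)\neq0
  \quad\text{in }H_1(A).
\]
Since $c$ is a sum of classes of loops, some loop $\alpha$ in $F^{-1}(A)$ has
$[F\circ\alpha]\neq0$ in $H_1(A)$. Take $\beta=\pi\circ F\circ\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\Sigma_t=F\circ\overline{c}_t$ be a Birkhoff sweepout with
$L=\sup_tL_g(\Sigma_t)<\infty$, and let $\varepsilon>0$. Take $\alpha$ and
$\beta$ from Lemma \ref{lem-loop}, and put $h=z\circ\alpha$. If $h(x)=h(y)=t$,
then $F(\alpha(x))$ and $F(\alpha(y))$ both lie on the closed curve
$\Sigma_t$, so their distance is at most $L/2$. Hence
\[
  d_g(\beta(x),\beta(y))<L/2+2\varepsilon
  \quad\text{whenever}\quad h(x)=h(y),
\]
and Lemma \ref{lem-square} gives $\mathcal{S}_g(\gamma)<L/2+2\varepsilon$.
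Letting $\varepsilon\to0$ and taking the infimum over $F$, we obtain
$2\cdot\mathcal{S}_g(\gamma)\leq w_B(\mathbb{S}^2,g)$.
\end{proof}

\begin{rmk}
The proof uses only the fundamental class of $\mathbb{S}^2_0$, the continuity
of $z$ and the diameters of the curves $\Sigma_t$. It therefore shows that
\[
  \mathcal{S}_g(\gamma)\leq\sup_{t\in f(N)}\diam_g F(f^{-1}(t))
\]
for every closed connected oriented surface $N$, every continuous map
$F:N\to\mathbb{S}^2$ of non-zero degree and every continuous function
$f:N\to\mathbb{R}$.
\end{rmk}

\end{document}
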